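\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Fundamental Group of the Moduli Space of Higher Spin Surfaces]
{Higher Arf Functions and the Fundamental Group of the Moduli Space of Higher Spin Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natanzon and Pratoussevitch listed the connected components of the moduli space of $m$-spin Riemann surfaces and presented each of them as a quotient of $\R^d$. We study the fundamental groups of these quotients. For compact surfaces we compute them for all $g\ge2$ and all $m$. Every component is simply connected, with exactly four exceptions, whose fundamental groups are $\Z$, $\Z/3\Z$, $\Z/4\Z$ and $\Z/4\Z$.

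For surfaces of genus $g\ge5$ with any number of holes and punctures we prove that the fundamental group of a component is finite if and only if some spin surface in it has a non-trivial automorphism other than a hyperelliptic involution. In this case we describe the group up to a central cyclic subgroup of order dividing $24$. Every finite symmetric group occurs.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fundamental group of the moduli space of $m$-spin surfaces. These are hyperbolic Riemann surfaces of finite topological type equipped with an $m$-th root of the cotangent bundle.

\medskip
The connected components of this space are known. Jarvis \cite{Ja1} counted them for surfaces without holes. For a surface of genus $g$ with $l_h$ holes and $l_p$ punctures, Natanzon and Pratoussevitch \cite{NP} encode an $m$-spin structure by its \emph{$m$-Arf function} $\si$, a function on simple contours with values in $\Z_m=\Z/m\Z$. The \emph{type} of $\si$ is
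$$t=(g,\de,n^h_0,\dots,n^h_{m-1},n^p_0,\dots,n^p_{m-1}),$$
where $\de$ is the Arf invariant and $n^h_j$, $n^p_j$ count the holes and punctures at which $\si$ equals $j$. For $g>1$ we have $\de\in\{0,1\}$, and $\de=0$ unless $m$ is even and all values at holes and punctures are odd. The main theorem of \cite{NP} lists the possible types and states that the spin surfaces of type $t$ form one connected component
\begin{equation}\label{eq-np}
S^m(t)\cong\R^{6g+3l_h+2l_p-6}/\Mod^m(t).
\end{equation}
Here $\Mod^m(t)$ is the stabiliser of $\si$ in the modular group.

\medskip
Later work has concentrated on the group $\Mod^m(t)$, the orbifold fundamental group of the component. Abelianisations of spin mapping class groups in large genus were computed by Harer \cite{Ha} and Randal-Williams \cite{RW2}, and generators were found by Salter \cite{S}, Calderon and Salter \cite{CS1,CS2} and Hamenst\"adt \cite{Ham}. The action in \eqref{eq-np} need not be free, so these results do not give the fundamental group of the space $S^m(t)$. For $m=1$ that group was found by Maclachlan \cite{Mac}, who proved that the moduli space of compact surfaces is simply connected, and by Patterson \cite{P} for punctured surfaces. We know of no earlier computation for general $m$.

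\medskip
Compact $m$-spin surfaces exist when $m$ divides $2g-2$, and their type is $(g,\de)$. For them we obtain the complete answer.

\begin{thm}\label{thm-A}
Let $g\ge2$ and let $m$ divide $2g-2$. Every component $S^m(g,\de)$ of the moduli space of compact $m$-spin surfaces is simply connected, except for the following four:
$$
\begin{array}{c|cccc}
(g,m,\de)&(2,2,0)&(4,6,1)&(5,4,0)&(5,8,0)\\ \hline
\pi_1(S^m(g,\de))&\Z&\Z_3&\Z_4&\Z_4
\end{array}
$$
\end{thm}

\noindent
To treat holes and punctures we need two finite groups.

\medskip\noindent
{\bf Definition:}
An $m$-spin structure determines an $m$-fold cyclic covering of the unit tangent bundle. Consider the tangent lift of a contour around a hole or puncture of value $j$. Its preimage has $(m,j)=\gcd(m,j)$ components. The action on all these components defines a homomorphism
$$\rho:\Mod^m(t)\to\Big(\prod_{j\in\Z_m}(\Z_{(m,j)}\wr\mathfrak S_{n^h_j})\times(\Z_{(m,j)}\wr\mathfrak S_{n^p_j})\Big)\Big/\Z_m,$$
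where $\mathfrak S_n$ is the symmetric group and $\Z_m$ acts diagonally. Let $W(t)$ be the image of $\rho$; it has index at most two (Proposition \ref{prop-kernel}). Let $W_0(t)\subset W(t)$ be the subgroup generated by the images of the elements of finite order, that is, of the automorphisms of spin surfaces of type $t$.

\begin{thm}\label{thm-B}
Let $S^m(t)$ be a component with $g\ge5$ and arbitrary $m,l_h,l_p$.
\begin{enumerate}[1)]
\item The group $\pi_1(S^m(t))$ is finite if and only if some spin surface of type $t$ has an automorphism that is neither the identity nor a hyperelliptic involution.
\item In this case there is a central extension
$$1\to C\to\pi_1(S^m(t))\to W(t)/W_0(t)\to1,$$
where $C$ is cyclic of order dividing $24$, and every prime factor of $|C|$ divides $m$. If $(m,6)=1$ or $n^h_0+n^p_0>0$, then $C$ is trivial.
\item Let $p$ be the least odd prime not dividing $m$. The condition in 1) holds whenever $g>(m+\frac12)(p-1)^2$.
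\end{enumerate}
Moreover, every finite symmetric group is the fundamental group of some component.
\end{thm}

Some bound growing with $m$ is needed in 3). If more than $2g+2$ of the numbers $n^h_j,n^p_j$ equal $1$, there are no non-trivial automorphisms and $S^m(t)$ is an aspherical manifold. We do not determine $|C|$ for every type, and we do not treat non-compact surfaces of genus less than $5$.

\medskip
The proofs run as follows. As in \cite{Mac}, we have to divide $\Mod^m(t)$ by its elements of finite order. Lanier and Margalit \cite{LM} studied such quotients of the full modular group by finding a contour that meets its image at most once. Our difficulty is that only contours with $\si=0$ may be used. We overcome it with lifts of the Pochhammer contour and with a Euclidean algorithm for arcs in a handle. For compact surfaces this leaves a cyclic group, which we compute by evaluating characters on automorphisms. Characters of this kind correspond to the torsion classes in the Picard group studied in \cite{Ja2,RW2}.

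\medskip
Section \ref{sec-twists} deals with the Dehn twists that preserve an Arf function. In section \ref{sec-normal} we study normal closures of periodic autohomeomorphisms. Section \ref{sec-aut} contains the computations with automorphisms of compact spin surfaces. The two theorems are proved in section \ref{sec-moduli}.

\section{Higher Arf functions and Dehn twists}\label{sec-twists}

\subsection{Higher Arf functions on subsurfaces}

Topologically our surface is $P=\Sigma\setminus X$, where $\Sigma$ is closed of genus $g\ge2$ and the finite set $X$ represents the holes and punctures. Contours are simple unless stated otherwise, and $T_c$ is the Dehn twist about $c$. Let $c_x$ be a small contour around $x\in X$, with $x$ on its right. We fix an $m$-Arf function $\si$ of type $t$ and write $M=\Mod^m(t)$. For the braid, chain and lantern relations we refer to \cite{FM}.

The spin structure is a $\Z_m$-covering $E\to UP$ of the unit tangent bundle with monodromy $1$ along the fibre, and $\si(c)$ is the monodromy along the tangent lift of $c$. We recall the following properties \cite{NP,HJ,Jo1}.
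\begin{enumerate}[(i)]
\item The $m$-Arf functions form an affine space over $H^1(P;\Z_m)$. We have $\si(c^{-1})=-\si(c)$ and $\si(T_c(d))=\si(d)+\langle d,c\rangle\si(c)$.
\item The sum of the values of $\si$ on the oriented boundary of a compact subsurface is its Euler characteristic.
\item For even $m$, the function $q=\si+1\bmod2$ is a quadratic form on $H_1(P;\Z_2)$.
\end{enumerate}

A \emph{piece} is a compact connected subsurface $R\subset P$ with one boundary contour. For even $m$ its Arf invariant $\de(R)$ is that of $q|_R$. A \emph{handle} is a piece of genus one. It is \emph{null} if $\si$ vanishes on its non-separating contours; then $\de(R)=1$ for even $m$. Sliding a non-separating contour over a handle keeps its homology class and, by (ii), changes $\si$ by $2$ or $-2$ according to the side.

Following \cite{S}, we call a non-separating contour $c$ with $\si(c)=0$, and its twist, \emph{admissible}. The admissible twists generate a normal subgroup $A\subset M$. By (i) and the Euclidean algorithm, every handle contains an admissible contour. By \cite{NP}, a piece of genus at least two with its Arf function is determined by its genus and $\de$. So it contains a handle with any prescribed values on a standard pair of contours.

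The same classification shows that each piece in the following table is the regular neighbourhood of admissible contours intersecting according to the given Dynkin diagram. For odd $m$ the condition on $\de$ is omitted. The last row gives the number of admissible twists in the standard expression for the boundary twist \cite{Mat}.
\begin{equation}\label{eq-table}
\begin{array}{c|cccccc}
(\text{genus},\de)&\text{null handle}&(2,1)&(3,0)&(3,1)&(4,0)&(4,0)\\ \hline
\text{diagram}&A_2&A_4&A_6&E_6&A_8&E_8\\
\text{twists}&12&40&84&72&144&120
\end{array}
\end{equation}

We also need the relative classification \cite[Theorem 2.9]{RW1}. Let $F$ be compact and connected, of genus at least two, with a spin structure fixed along $\partial F\ne\emptyset$. Its extensions to $F$, if any exist, form one orbit under the autohomeomorphisms fixing $\partial F$ when $m$ is odd. When $m$ is even they form two orbits, distinguished by a generalised Arf invariant. Regluing the structure along one boundary contour $c$ by $k\in\Z_m$ changes this invariant by $kq(c)$.

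\begin{lem}\label{lem-coord}
Let $R\subset P$ be a compact connected subsurface whose complement is connected of genus at least two. Let $h$ be an autohomeomorphism of $P$, taking holes to holes, such that $h^*\si$ and $\si$ agree on $R$ and on all $c_x$. Then some element of $M$ coincides with $h$ on $R\cup X$.
\end{lem}

\begin{proof}
Let $F$ be the complement of $R$ and of small discs around $X$. Identify the two structures over $R$ and near $X$. It suffices to put their restrictions to $F$ in one orbit. This is automatic for odd $m$. If $m$ and some $\si(c_x)$ are even, we reglue along $c_x$ if necessary. In the remaining case, changing $\de$ on a handle in $F$ changes the Arf invariant of $P$. Hence the two orbits on $F$ give different Arf invariants on $P$, whereas $\de(h^*\si)=\de(\si)$.
\end{proof}

In particular, for $g\ge3$ the group $M$ is transitive on admissible contours, and on pairs of admissible contours that meet once.

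\begin{lem}\label{lem-adjust}
Let $Y$ be a finite union of contours and $c$ a contour transverse to $Y$. If $P\setminus(Y\cup c)$ is connected of positive genus, then some autohomeomorphism fixing $Y$ takes $c$ to an admissible contour.
\end{lem}

\begin{proof}
Choose an admissible contour in a handle disjoint from $Y\cup c$, and form its band sum with $c$ on the left of $c$. By (ii) this adds $1$ to $\si(c)$. It replaces a short arc $\alpha\subset c$ by another arc with the same ends, and both arcs are non-separating in the complement of $Y\cup(c\setminus\alpha)$. So the change is induced by an autohomeomorphism fixing $Y$, and it can be repeated.
\end{proof}

\subsection{The group generated by admissible twists}

Represent elements of $M$ by diffeomorphisms that permute the contours $c_x$. They lift to $E$, uniquely up to $\Z_m$, and this defines the homomorphism $\rho$. It is an analogue of the prong markings of \cite{CS2}. An element of $M$ supported in a piece has a lift that is the identity over the complement. Hence it lies in $\ker\rho$, and in particular $A\subset\ker\rho$.

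We use the following theorem of Calderon and Salter \cite[Theorem B and \S\S4--5]{CS2}. On a compact surface of genus $g\ge5$ with non-empty boundary, the stabiliser of a framing $\phi$, taken up to isotopy relative to the boundary, is generated by the twists about non-separating contours of winding number $\phi(c)=0$.

\begin{prop}\label{prop-kernel}
Let $g\ge5$ and $X\ne\emptyset$. Then $\ker\rho=A$. The group $W(t)$ maps onto the product of the symmetric groups. The kernel of this map consists of the classes of all tuples $(k_x)_{x\in X}$ if $m$ is odd, and of those with $\sum k_xq(c_x)=0$ in $\Z_2$ if $m$ is even.
\end{prop}

\begin{proof}
The permutations are realised by Lemma \ref{lem-coord}, applied to a disc. Let $F$ be the compact surface bounded by the $c_x$. If $h\in M$ is the identity on $\partial F$, a lift of $h$ acts over $c_x$ by some $k_x\in\Z_m$. A tuple $(k_x)$ occurs exactly when regluing by it preserves the orbit of the relative structure. This gives the description of $W(t)$.

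Let $\rho(h)=1$. The twist about $c_x$ is trivial in $M$ and changes $k_x$ by $\pm\si(c_x)$, so we may assume that all $k_x$ vanish. Choose a framing $\phi$ of $F$ inducing $\si$. The relative framings form an affine space over $H^1(F,\partial F;\Z)=H_1(F;\Z)$, on which $T_c\psi=\psi\pm\psi(c)[c]$. We have $h\phi\equiv\phi\bmod m$.

Put $m'=\operatorname{lcm}(2,m)$. If $m$ is odd, write $h$ as a product of twists about non-separating contours and their inverses, and slide each contour over handles until it is admissible. The resulting element of $A$ acts on framings modulo $2$ as $h$ does. So for any $m$ we may assume that $h\phi\equiv\phi\bmod m'$.

Let $\psi\equiv\phi\bmod m'$, and let $c$ be non-separating with $\phi(c)$ even. Slide $c$ over handles until $\psi(c)=m'$. Then $T_c^{\pm1}\in A$ translates $\psi$ by $\pm m'[c]$. Such classes $[c]$ span $H_1(F;\Z)$, since a band sum with a contour of even winding number changes the parity of $\phi$. Multiplying $h$ by an element of $A$, we therefore reach $h\phi=\phi$. Now $h\in A$ by \cite{CS2}.
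\end{proof}

The next statement is due to Calderon and Salter \cite{CS1} for $g\ge5$; see also \cite{Ham}. Small genera matter for Theorem \ref{thm-A}, so we include a proof for them. It follows the three steps of \cite{S,CS1}.

\begin{prop}\label{prop-closed}
If $P$ is compact and $g\ge3$, then $M=A$.
\end{prop}

\begin{proof}
For $g\ge5$ apply Proposition \ref{prop-kernel} with one puncture. Let $g\in\{3,4\}$. The preceding argument, with a $(2g-2)$-Arf function in place of $\phi$, reduces us to $m=2g-2$. We use the following observation.

$(*)$ Let $b$ be non-separating with $\si(b)=\pm1$. Slide it over a null handle to a contour $b'$, on the side for which the torus between $b$ and $b'$ has boundary values $-1,-1$. By (ii) this torus is the neighbourhood of a chain of three admissible contours. Hence $T_bT_{b'}\in A$.

\smallskip
a) \emph{$A$ maps onto the stabiliser of $q$ in $\Sp(2g,\Z)$.} A primitive class $v\in H=H_1(P;\Z)$ with $q(v)=1$ contains an admissible contour, so the image of $A$ contains the transvection $T_v$. If $q(v)=0$, it contains $T_v^2$ by $(*)$. The claim follows because squares of transvections generate the congruence subgroup of level two, and for $g\ge3$ the group $O(q)$ is generated by its transvections.

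\smallskip
b) \emph{$A$ contains $T_c$ for every separating contour $c$.} Let $g=4$. By \eqref{eq-table} we may assume that both sides of $c$ have genus two and $\de=0$. Split one side into two handles with $\de=1$, and take a handle with $\de=0$ on the other side. In the lantern relation for these three handles, all twists other than $T_c$ lie in $A$ by \eqref{eq-table}.

Let $g=3$ and $m=4$. If $e$ is non-separating with $\si(e)=2$, then by \cite{NP} its complement is the neighbourhood of a chain of five admissible contours. Hence $T_e^2\in A$. The contour $c$ bounds a handle with a standard pair $a,b$ such that $\si(a)=0$ and $\si(b)=0$, $2$ or $1$. In the modular group of the handle we have
$$T_c=(T_aT_b)^6=(T_aT_b^2)^4=(T_aT_b^4)^2T_e^2,$$
where $e$ has class $a\pm2b$. This settles the first two cases and gives $T_c\equiv T_b^8\bmod A$ in the third. In that case we may assume by \eqref{eq-table} that the other side of $c$ has $\de=0$. It then splits into null handles with boundaries $c',c''$. The lantern relation on the sphere bounded by $c'$, $c''$ and the two sides of $b$ gives
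$$T_b^4T_{c'}T_{c''}=(T_bT_{b'})(T_bT_{b''})T_c,$$
with $b',b''$ as in $(*)$. Thus also $T_c\equiv T_b^4$, and so $T_c\in A$.

\smallskip
c) By Johnson \cite{Jo2,Jo3}, the Torelli group modulo the separating twists is $\Lambda^3H/H$, and the part preserving $\si$ is the kernel of the contraction to $H/(g-1)H$. This part is the image of $U=\ker(\Lambda^3H\to H)$. Since $A$ is normal in $M$, it remains to show that $U$ is spanned by the subgroups $(T_x-1)U$ with $x$ primitive and $q(x)=1$.

Choose a symplectic basis with $q=1$ on all its vectors except possibly $b_g$. The group $U$ is spanned by
$$x_i\wedge x_j\wedge x_k\quad\text{and}\quad x_k\wedge(a_i+a_j)\wedge(b_i-b_j),$$
where $i,j,k$ are distinct and $x_i\in\{a_i,b_i\}$. Expanding, we see that for $x_k=b_g$ the second element may be replaced by $(a_i+b_g)\wedge(a_j+b_g)\wedge(a_g+b_i+b_j)$. Now each generator has the form $x\wedge y\wedge z$, where $x,y,z$ is a basis of an isotropic direct summand and $q(x)=1$. Choose $u$ orthogonal to $y,z$ with $\langle u,x\rangle=1$. Then $u\wedge y\wedge z\in U$ and $x\wedge y\wedge z=\pm(T_x-1)(u\wedge y\wedge z)$.
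\end{proof}

\subsection{Relations between admissible twists}

For $g\ge3$ the group $Z=A/[A,M]$ is cyclic, generated by the common class $\tau$ of the admissible twists. We write it additively. For compact $P$ it is the abelianisation of $M$; compare \cite{RW2} for large genus.

\begin{prop}\label{prop-order}
Let $g\ge5$, or let $P$ be compact with $g=4$ and $\de=1$. Then $|Z|$ divides $24$, and each of its prime factors divides $m$. If some $\si(c_x)$ vanishes, then $Z=0$.
\end{prop}

\begin{proof}
All elements of $M$ supported in a piece lie in $A$. Given three disjoint handles $R_1,R_2,R_3$, the lantern relation reads
\begin{equation}\label{eq-lantern}
\beta_{12}+\beta_{13}+\beta_{23}=\beta_1+\beta_2+\beta_3+\beta_{123},
\end{equation}
where $\beta_I\in Z$ is the class of the boundary twist of the piece formed from the handles $R_i$, $i\in I$.

\smallskip
a) For $g\ge5$ there is a piece of genus four with $\de=0$, so $144\tau=120\tau$ by \eqref{eq-table}. For $g=4$ take three null handles. The complement of each of the pieces of genus two has $\de=1$, so \eqref{eq-lantern} gives $120\tau=36\tau+72\tau$. In both cases $24\tau=0$.

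\smallskip
b) We claim that in $Z/12Z$ the boundary twist of a handle has class $0$, and that of a piece of genus two has class $4\tau$. Here $\beta_{123}=0$ by \eqref{eq-table}. For odd $m$, apply \eqref{eq-lantern} with $R_2,R_3$ null. For even $m$, the pieces of genus two with $\de=0$ have a common class $\alpha$ by Lemma \ref{lem-coord}, and three null handles give $3\alpha=0$. With $R_2,R_3$ null we get $\beta_1=0$ if $\de(R_1)=1$, and $\beta_1=\alpha+8\tau$ if $\de(R_1)=0$. Handles with invariants $0,0,1$ now give $\alpha+8\tau=2(\alpha+8\tau)$, which proves the claim.

\smallskip
c) Take a pair of pants with connected complement and boundary $d_1,d_2,y$, where $\si(d_1)=\si(d_2)=-1$ and hence $\si(y)=1$. Attach to $y$ a second pair of pants with boundary $y,a_1,a_2$, where $a_1$ is an admissible contour in a handle of the complement. By (ii), $a_2$ and the two remaining contours of the resulting lantern are admissible. So $T_y^{-1}T_{d_1}T_{d_2}$ lies in $A$ and has class $2\tau-2\tau=0$. If $\si(c_x)=0$, we can take $a_1=c_x$ instead and obtain the class $2\tau-\tau$. In that case $\tau=0$.

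\smallskip
d) Let $s(j)\in Z/12Z$ be the class of $T_d^m$ for a non-separating contour $d$ with $\si(d)=j$. It is well defined by Lemma \ref{lem-coord}. We have $s(0)=m\tau$, and $s(1)=s(-1)=0$ by c). Put $d$ in a handle, and slide it over another handle on either side to obtain $d'$ and $d''$. Set $u=T_{d'}T_d^{-1}$ and $v=T_{d''}T_d^{-1}$. The lantern relation gives $uv=T_{c_1}T_{c_{12}}T_{c_2}^{-1}$, where $c_1,c_2$ bound handles and $c_{12}$ bounds a piece of genus two. As $u^mv^m$ is a product of $m$ conjugates of $uv$, part b) yields
$$s(j+2)-2s(j)+s(j-2)=4m\tau .$$
Summing over $j\in\Z_m$ gives $4m^2\tau=0$ in $Z/12Z$. So $Z/3Z=0$ unless $3$ divides $m$. In $Z/2Z$ we get $s(j+2)=s(j-2)$. For odd $m$ this makes $s$ constant, and then $\tau=s(0)=s(1)=0$ in $Z/2Z$.
\end{proof}

\section{Normal closures of periodic autohomeomorphisms}\label{sec-normal}

\subsection{Two criteria}

Let $N$ be a normal subgroup of $M$. We say that $N$ \emph{identifies the twists} if all admissible twists are congruent modulo $N$. The image of $A$ in $M/N$ is then central, and it is a quotient of $Z$. Our first criterion adapts the well-suited curve criterion of \cite{LM}.

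\begin{lem}\label{lem-crit1}
Let $g\ge3$. Let $a,b$ be admissible contours that meet once or lie in disjoint handles. If $T_a\equiv T_b\bmod N$, then $N$ identifies the twists.
\end{lem}

\begin{proof}
If $a,b$ lie in disjoint handles, Lemma \ref{lem-adjust} gives an admissible $c$ that meets $a$ once and misses $b$. Modulo $N$, the twists $T_a,T_c$ both commute and satisfy the braid relation, so they are congruent. Thus we may assume that $a,b$ meet once. By Lemma \ref{lem-coord} the congruence then holds for every such pair.

Two admissible contours in disjoint handles are each met once by a common admissible contour, again by Lemma \ref{lem-adjust}. So their twists are congruent. Finally, for $g\ge3$ any two handles are joined by a sequence of handles in which neighbours are disjoint \cite{HV}, and every handle contains an admissible contour.
\end{proof}

Let $R$ be a handle and $a\subset R$ an admissible contour. A \emph{closure} of an essential arc $\alpha$ in $R$ is an admissible contour $d$ such that $d\cap R=\alpha$ and $P\setminus(R\cup d)$ is connected. We call $\alpha$ \emph{good} if it has a closure $d$ such that $T_d$ commutes with $T_a$ modulo $N$. This depends only on the isotopy class of $\alpha$, that is, on its slope.

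\begin{lem}\label{lem-crit2}
Let $g\ge5$. If there are two disjoint good arcs of different slopes, then $N$ identifies the twists.
\end{lem}

\begin{proof}
By Lemma \ref{lem-coord}, any two closures of an arc are related by an element of $M$ that fixes $R$ pointwise. So the twist about every closure of a good arc commutes with $T_a$ modulo $N$.

Let $\alpha_1,\alpha_2$ be disjoint good arcs of different slopes. Their ends alternate on $\partial R$. Choose two adjacent ends and prolong the arcs there so that they cross just outside $R$. The free ends no longer alternate, so the arcs can be closed up in a collar of $R$ without further crossings, each of them accessible from outside the collar. Choose two disjoint pieces of genus two outside the collar. Band sums with suitable non-separating contours in these pieces give closures $d_1,d_2$ of $\alpha_1,\alpha_2$ that meet once.

The two smoothings of the crossing are the admissible contours $T_{d_1}^{\pm1}(d_2)$, and their twists commute with $T_a$ modulo $N$. One of them is a closure of the arc obtained by joining $\alpha_1$ and $\alpha_2$ at the chosen ends. (It does not separate $P\setminus R$, because it crosses a contour in one of the two pieces exactly once.) Varying the ends, we see that the sum and the difference of $\alpha_1$ and $\alpha_2$ are good. By the Euclidean algorithm all arcs are good.

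Let $d$ be a closure of an arc that meets $a$ once. The braid relation gives $T_d\equiv T_a$, and Lemma \ref{lem-crit1} applies.
\end{proof}

\subsection{Periodic autohomeomorphisms}

By Nielsen's theorem, an element of finite order of the modular group is represented by a periodic map $f$ of $\Sigma$. We write $\ga$ for the genus of $\Sigma/\langle f\rangle$ and $k$ for the number of branch points. Subsurfaces of the quotient are chosen away from the branch points and the image of $X$.

\begin{lem}\label{lem-split}
Let $f$ have prime order $p$ and $\ga\ge1$. Then there is a handle $R$ such that $R,f(R),\dots,f^{p-1}(R)$ are disjoint. Suppose moreover that $f$ preserves $\si$, that $m$ is even, and that $p$ and all $\si(c_x)$ are odd. Then $f$ also preserves an $m$-Arf function with the same values on the $c_x$ and the other Arf invariant.
\end{lem}

\begin{proof}
We need a handle in the quotient with trivial monodromy. Any handle has a standard pair $a,b$ in which $a$ has trivial monodromy. If $k>0$, we slide $b$ repeatedly over a branch point. If $k=0$, there is a second handle. Either its monodromy is trivial, or it contains a non-separating contour with non-trivial monodromy, over which we slide $b$.

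Adding to $\si$ the pull-back of a cohomology class supported on this handle, we can change $\de$ on each of its $p$ lifts. This proves the second claim.
\end{proof}

\begin{thm}\label{thm-normal}
Let $g\ge5$, and let $f\in M$ be periodic and different from the identity and from hyperelliptic involutions. Then the normal closure $N$ of $f$ in $M$ identifies the twists. If $f$ has prime order and $\ga\ge1$, this holds for $g\ge3$.
\end{thm}

\begin{proof}
We have $T_{f(a)}\equiv T_a\bmod N$ for every admissible $a$. After passing to a power, either $f$ has prime order and is not hyperelliptic, or $f$ has order four and $f^2$ is hyperelliptic.

\smallskip
a) \emph{Prime order and $\ga\ge1$.} Take an admissible contour $a$ in the handle of Lemma \ref{lem-split}, and apply Lemma \ref{lem-crit1} to $a$ and $f(a)$.

\smallskip
b) \emph{Prime order $p\ge5$ and $\ga=0$.} There are at least three branch points, so two of them have monodromies with non-zero sum. Hence the quotient contains a pair of pants $Q$ whose boundary monodromies $u_1,u_2,u_3\in\Z_p$ are non-zero. Their sum is zero and $p\ne3$, so we may assume that $u_1\ne u_2,u_3$. Then $u_1$ occurs exactly once in the list $\pm u_1,\pm u_2,\pm u_3$.

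Cut $Q$ into two hexagons by three seams. Let $w$ be the Pochhammer contour. This is the immersed loop that passes through the midpoints of the seams in the order $1,2,3,1,2,3$, changing the hexagon each time. It has three double points, and the loops into which they divide it have monodromies $\pm u_1,\pm u_2,\pm u_3$.

The loop $w$ crosses each seam once in each direction, so it is null-homologous in $Q$. Its tangent lift is therefore a multiple of the fibre in $H_1(UQ;\Z)\cong\Z^3$. The reflection exchanging the hexagons preserves the oriented loop $w$ and reverses the fibre, so this multiple is zero.

The part of $E$ over $Q$ is a regular covering of $UQ$. Its group is generated by $\Z_m$ and a lift of $f$, hence is abelian. It follows that $w$ lifts to a closed loop $a$ in $P$ with $\si(a)=0$. The loop $a$ is simple because no $u_i$ vanishes, and it meets $f^{u_1}(a)$ exactly once. Lemma \ref{lem-crit1} applies.

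\smallskip
c) \emph{Order $n=3$ and $\ga=0$, or order $n=4$ with hyperelliptic square.} For $n=3$ there are $g+2$ branch points. For $n=4$ the quotient is a sphere with two branch points of order four and $g$ of order two. Join the image of a fixed point $z$ by two otherwise disjoint arcs to two other branch points, of order two if $n=4$. The preimage of these arcs is a graph $Y\subset\Sigma$ of Euler characteristic $-3$. Replacing $f$ by $f^{-1}$ if necessary, we may label its edges $e_i=f^i(e_0)$ and $e_i'=f^i(e_0')$ so that they leave $z$ in the cyclic order $e_0,e_0',e_1,e_1',\dots$. The contours
$$b=e_0\cup e_{n-2},\qquad b'=e_0'\cup e_{n-2}'$$
cross exactly once, and $f(b\cup b')$ contains neither $e_0$ nor $e_0'$.

The surface $\Sigma\setminus Y$ is a branched covering of a disc and contains a fixed point, so it is connected. A neighbourhood of $Y$ has positive genus and hence at most three boundary contours. Therefore $\Sigma\setminus Y$ has genus at least $g-3\ge2$. Choose a piece of genus two in it. Outside this piece, draw contours $d,d'$ in $P$ that cross $Y$ only once, inside $e_0$ and $e_0'$ respectively. Make them admissible by band sums with non-separating contours of the piece.

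Now push $b,b'$ slightly off $X$, and let $R$ be a thin handle around them. Then $d,d'$ are closures of two disjoint arcs of different slopes, and they miss $f(R)$. For an admissible $a\subset R$, the twists $T_d,T_{d'}$ commute with $T_{f(a)}\equiv T_a$. Lemma \ref{lem-crit2} completes the proof.
\end{proof}

\section{Automorphisms of compact higher spin surfaces}\label{sec-aut}

In this section $P$ is compact and $K$ is its cotangent bundle. A spin structure is a line bundle $L$ with $L^m\cong K$, and for even $m$ we have $\de\equiv h^0(L^{m/2})\bmod2$ \cite{Jo1}. An automorphism $f$ preserving $L$ has a lift $\tilde f$ to $L$ compatible with this isomorphism. We let automorphisms act by pull-back. If $f\ne1$ and $\ep_x$ is its eigenvalue on $K$ at a fixed point $x$, Eichler's trace formula states that
\begin{equation}\label{eq-trace}
\trace(f\,|\,H^0(K))=1+\sum_x\frac{\ep_x}{1-\ep_x}.
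\end{equation}

\subsection{Invariant spin bundles}

\begin{lem}\label{lem-local}
Let $f$ of order $n$ preserve an $m$-spin bundle $L$.
\begin{enumerate}[1.]
\item The greatest common divisor of the orbit lengths of $f$ divides $\deg L$.
\item If $n$ divides $m$, then all $\ep_x$ are equal.
\item If $n=2$, $m=4$ and $f$ has fixed points, then the dimensions of the two eigenspaces of $\tilde f$ in $H^0(L^2)$ differ by $\frac{g+1}2-\ga$. In particular $\de\equiv\frac{g+1}2-\ga\bmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
A meromorphic eigensection of $L$ has an invariant divisor, which proves 1. In 2, the map $\tilde f^m$ is a scalar, and it acts on $L_x$ by $\ep_x$.

For 3, rescale $\tilde f$ to an involution. It acts trivially on the fibres of $L^2$ at the fixed points, so $L^2$ descends to a bundle $\eta$ of degree $(g-1)/2$. The induced action on $L^4=K$ is minus the natural one. By Serre duality the eigenspaces are therefore $H^0(\eta)$ and $H^1(\eta)^*$. Now apply the Riemann--Roch theorem.
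\end{proof}

Put $\de_g=\lfloor(g+1)/2\rfloor\bmod2$. This is the Arf invariant of the $(2g-2)$-spin bundle of a hyperelliptic Weierstrass point, and of the $(2g-2)$-Arf function vanishing on a chain of $2g$ contours. We need examples with the other invariant. Consider the compact surfaces
$$y^n=\prod_i(x-a_i)^{u_i},\qquad f(x,y)=(x,e^{2\pi i/n}y),$$
with distinct $a_i$ and the following exponents, where $j\ge0$. The last column is explained in the proof below.
\begin{equation}\label{eq-curves}
\begin{array}{c|c|c|c|c}
g&n&u_i&k&\nu_0,\dots,\nu_{n/2-1}\\ \hline
4+2j&4&1,1,1\text{ and }2j+1\text{ twos}&2j+5&0,\ 4j+5\\
3+4j&8&1,2\text{ and }2j\text{ fours}&2j+3&0,\ 8j+3,\ 6,\ 8j+9\\
9+4j&8&1,1,1\text{ and }2j+1\text{ fours}&2j+5&0,\ 8j+7,\ 6,\ 8j+13\\
5&8&1,2,4&4&0,\ 7,\ 6,\ 13
\end{array}
\end{equation}
Every $g\ge3$ occurs. Each surface has a single point $\infty$ over $x=\infty$.

\begin{lem}\label{lem-curves}
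On each of these surfaces $\cO(\infty)$ is an $f$-invariant $(2g-2)$-spin bundle with $\de\ne\de_g$. The involution $f^{n/2}$ is not hyperelliptic.
\end{lem}

\begin{proof}
Each $u_i$ divides $n$, so the form $y\,dx/\prod(x-a_i)$ has divisor $(2g-2)\infty$. The functions regular away from $\infty$ have the $\C[x]$-basis $y^l/\prod(x-a_i)^{\lfloor lu_i/n\rfloor}$, $0\le l<n$, with pole orders $\nu_l=\sum_i(lu_i\bmod n)$. Hence
$$h^0((g-1)\infty)=\sum_l\max(e_l,0),\qquad e_l=1+\lfloor(g-1-\nu_l)/n\rfloor.$$
Since $\nu_l+\nu_{n-1-l}=\sum(n-u_i)=2g-1+n$, we have $e_l+e_{n-1-l}=0$. Therefore $\de\equiv e_0+\dots+e_{n/2-1}$. Modulo $2$ the four rows give $j+1,1,0,0$, whereas $\de_g$ is $j,0,1,1$. If $f^{n/2}$ were hyperelliptic, $\infty$ would be a hyperelliptic Weierstrass point and $\de$ would equal $\de_g$.
\end{proof}

We need one more example in genus five:
\begin{equation}\label{eq-hyp}
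y^2=x(x^{10}+1),\qquad f(x,y)=(-x,iy).
\end{equation}
Here $f$ has order four and $k=7$. It preserves the even $2$-spin bundle $\cO(z+f(z)+2\infty)$, where $z$ is a Weierstrass point not fixed by $f$.

\subsection{Characters}

For even $m$ the Dickson invariant of $O(q)$ gives a homomorphism
$$D:M\to\Z_2,\qquad D(h)=\dim\operatorname{coker}(h-1\,|\,H_1(P;\Z_2))\bmod2 .$$

\begin{lem}\label{lem-dickson}
If the order of $f\in M$ is a power of two and $k$ is odd, then $D(f)=1$.
\end{lem}

\begin{proof}
The mapping torus of $f$ is a Seifert manifold with $k>0$ exceptional fibres, all of even multiplicity. The regular fibre vanishes in its first homology with coefficients in $\Z_2$, which thus has dimension $2\ga+k-1$. This dimension also equals $1+\dim\operatorname{coker}(f-1)$.
\end{proof}

Further characters come from $M$-equivariant line bundles on the Teichm\"uller space. This space is contractible, so such a bundle has a Chern class in $H^2(M;\Z)$. If the class is torsion, it comes from a character of $M$ of finite order. Restricting to a finite cyclic subgroup, we see that the value of this character on an automorphism is its eigenvalue on the fibre of the bundle.

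Write $\lambda(L)=\det H^0(L)\otimes\det H^1(L)^{-1}$ and $\lambda=\det H^0(K)$. For an $r$-spin bundle $L$, the Grothendieck--Riemann--Roch theorem gives, over $\mathbb Q$,
\begin{equation}\label{eq-grr}
c_1(\lambda(L))=(6r^{-2}-6r^{-1}+1)\,c_1(\lambda).
\end{equation}
The coefficient is $-\frac12,-\frac13,-\frac18$ for $r=2,3,4$. The $r$-th roots of unity act trivially on $\lambda(L)^r$. So for $r=2,3$ the bundle $\lambda\otimes\lambda(L)^r$ defines a character $\chi_r$ of the stabiliser of the $r$-spin structure. It restricts to $M$ whenever $r$ divides $m$. For a $2$-spin bundle $\theta$, Serre duality gives
\begin{equation}\label{eq-chi2}
\chi_2(f)=\det(f\,|\,H^0(K))\cdot\det(\tilde f^4\,|\,H^0(\theta)).
\end{equation}

\begin{lem}\label{lem-chi3}
Let $f$ have order three, have fixed points and preserve a $3$-spin bundle $L$. Then $\chi_3(f)=\ep^{1-\ga}$ for a primitive cube root of unity $\ep$.
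\end{lem}

\begin{proof}
All $\ep_x$ have the same value $\ep$. Hence $k=3d$ for some integer $d$, and $g-1=3(\ga-1+d)$. By \eqref{eq-trace}, the eigenvalues $\ep,\ep^2$ on $H^0(K)$ have multiplicities $\ga-1+2d$ and $\ga-1+d$. So $f$ acts on $\lambda$ by $\ep^d$. Since $\tilde f^3=\ep$ and $h^0(L)-h^1(L)=-(g-1)/3$, it acts on $\lambda(L)^3$ by $\ep^{1-\ga-d}$.
\end{proof}

\subsection{The exceptional types}

\begin{prop}\label{prop-genus4}
For $(g,m,\de)=(4,6,1)$, the group $M$ has a character of order divisible by three that is trivial on all periodic elements.
\end{prop}

\begin{proof}
Take the $3$-primary part of $\chi_3$. By Lemma \ref{lem-chi3} it is non-trivial on the automorphism of order three of $y^3=x^5+1$, which preserves the $3$-spin bundle $\cO(2\infty)$. By Proposition \ref{prop-closed} for $m=3$, it is therefore non-trivial on the admissible twists, and hence on $M$.

Let the order of $f\in M$ be a power of three, $f\ne1$. If $\ga=0$, then $f$ fixes no non-zero vector of $H_1(P;\Z_2)$, so the number of zeros of $q$ is $1$ modulo $3$. But an odd form in genus four has $120$ zeros. Thus $\ga\ge1$. A cyclic covering cannot have exactly one branch point, so the Riemann--Hurwitz formula leaves only order three with $(\ga,k)=(1,3)$ or $(2,0)$. The second case is excluded by Lemma \ref{lem-local}(1). In the first case $\chi_3(f)=1$.
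\end{proof}

\begin{prop}\label{prop-genus5}
Let $g=5$, $m\in\{4,8\}$ and $\de=0$.
\begin{enumerate}[1.]
\item Some character of $M$ is non-trivial on a periodic element.
\item Some character of $M$ of order divisible by four is trivial on all periodic elements.
\end{enumerate}
\end{prop}

\begin{proof}
1. Consider the last surface in \eqref{eq-curves} with the $4$-spin bundle $L=\cO(2\infty)$. The pole orders at $\infty$ begin $0,4,6,7,8$. Hence the sections of $L,L^2,L^3,K$ vanish at $\infty$ to the orders
$$\{2\},\quad\{0,4\},\quad\{0,2,6\},\quad\{0,1,2,4,8\}.$$
Let $\xi$ be the eigenvalue of $\tilde f$ on $L_\infty$, so that $\zeta=\xi^4$ is a primitive eighth root of unity. An eigensection of $L^j$ vanishing to order $\nu$ has eigenvalue $\xi^j\zeta^\nu$. By Serre duality $\lambda(L)=\det H^0(L)\otimes\det H^0(L^3)$. So $f$ acts on
\begin{equation}\label{eq-values}
\lambda(L)^2,\quad\det H^0(L^2),\quad\lambda\qquad\text{by}\qquad\zeta^{25},\quad\zeta^5,\quad\zeta^{20}=-1 .
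\end{equation}

Let $\Theta$ be the divisor in the Teichm\"uller space where $h^0(L^2)>0$. Its rational class is $\frac14c_1(\lambda)$ \cite{F}. Where $h^0(L^2)=2$ it is smooth, and its conormal line is the image of $\det H^0(L^2)$ in $H^0(K^2)$ under the Wronskian \cite{N}. Fourth roots of unity act trivially on $\lambda(L)^2$, because $h^0(L)-h^1(L)=-2$. By \eqref{eq-grr}, the bundle $\lambda(L)^2\otimes\cO(\Theta)$ thus defines a character. Its value on $f$ is $\zeta^{25-5}=-1$. Since $f$ preserves $\cO(\infty)$, this proves the claim for both values of $m$.

\smallskip
2. Take the $2$-primary part of $\chi_2$. In example \eqref{eq-hyp} the five eigenvalues on $H^0(K)$ are $\pm i$, so $\chi_2=\pm i$ there. By Proposition \ref{prop-closed} for $m=2$, the value of $\chi_2$ on admissible twists has order divisible by four.

It remains to prove that $\chi_2(f)=1$ whenever $f$ has order $n=2^a>1$ and preserves an even $4$-spin bundle $L$. Put $\theta=L^2$. The involution $f^{n/2}$ is either free, or by Lemma \ref{lem-local}(3) it has a quotient of genus one and eight fixed points. For $n=2$, formula \eqref{eq-chi2} therefore gives $\chi_2(f)=(-1)^{5-\ga}=1$.

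Let $n\ge4$. As $\deg L=2$, some orbit has length at most two, so $f^{n/2}$ is not free. Its eight fixed points form the $k$ short orbits of $f$, and the Riemann--Hurwitz formula becomes $n(2\ga-2+k)=16$. If $\ga=0$, then $f$ has at least two fixed points. This leaves three cases.
\begin{enumerate}[$\bullet$]
\item $n=4$, $\ga=1$, with orbit lengths $2,2,2,2$. By \eqref{eq-trace} the eigenvalues on $H^0(K)$ are $1,i,i,-i,-i$, with product $1$. The second factor in \eqref{eq-chi2} is also $1$, since $\tilde f^4=\pm1$ on $\theta$ and $h^0(\theta)$ is even.
\item $n=4$, $\ga=0$, with orbit lengths $1,1,1,1,2,2$. By Lemma \ref{lem-local}(2) we may assume that all $\ep_x=i$. The trace is $-1+2i$, so the eigenvalues are $-1,i,i,i,-i$. Again both factors equal $1$.
\item $n=8$, $\ga=0$, with orbit lengths $1,1,2,4$. For a suitable generator the monodromies are $(1,1,2,4)$ or $(1,5,6,4)$. Lemma \ref{lem-local}(2), applied to $f^2$, excludes the second list. The first is that of the last surface in \eqref{eq-curves}, so the first factor in \eqref{eq-chi2} is $-1$ by \eqref{eq-values}. The eigenvalues of $\tilde f^4$ on $H^0(\theta)$ are $\pm i$, and their multiplicities differ by two by Lemma \ref{lem-local}(3). So the second factor is $-1$ as well.\qedhere
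\end{enumerate}
\end{proof}

\section{Fundamental groups of the moduli spaces}\label{sec-moduli}

Armstrong \cite{A} proved the following. Suppose that a group acts properly discontinuously on a path connected, simply connected, locally compact metric space. Then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements that have a fixed point. In \eqref{eq-np} these are exactly the periodic elements. From now on $N$ denotes the subgroup they generate, so that
$$\pi_1(S^m(t))=M/N.$$

\subsection{Compact surfaces}

\begin{proof}[Proof of Theorem \ref{thm-A}]
a) \emph{Let $g\ge3$, and let $m$ be odd or $\de=\de_g$.} We may assume that $\si$ vanishes on a chain of $2g$ contours, with twists $T_1,\dots,T_{2g}$. By the chain relations, $T_1T_2\cdots T_{2g}$ and $T_1^2T_2\cdots T_{2g}$ are periodic. Hence $T_1\in N$, and $N=M$ by Proposition \ref{prop-closed}.

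\smallskip
b) \emph{Let $g\ge3$, let $m$ be even and $\de\ne\de_g$.} By Lemma \ref{lem-curves}, $M$ contains a conjugate of the automorphism in \eqref{eq-curves}, and hence an involution with $\ga\ge1$. By Theorem \ref{thm-normal} and Proposition \ref{prop-closed}, $M/N$ is a quotient of the cyclic group $Z=M/[M,M]$.

If $g=3$, the complement of a disc carries an admissible configuration $E_6$. The central element $(T_1\cdots T_6)^{12}$ of the Artin group is then trivial in $M$. As $8$ and $9$ are regular numbers of $E_6$, this element has an eighth and a ninth root in the Artin group \cite{BM}. Their images in $M$ are periodic, of classes $9\tau$ and $8\tau$. So $N=M$.

Let $g\ge4$. By Proposition \ref{prop-order}, $|Z|$ divides $24$, and it is prime to three unless $3$ divides $m$. Since $Z$ is cyclic, $|M/N|$ is odd as soon as $D(f)=1$ for some periodic $f\in M$. Lemma \ref{lem-dickson} provides such an element, from \eqref{eq-curves} if $g\ne5$ and from \eqref{eq-hyp} if $(g,m)=(5,2)$.

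Suppose that $3$ divides $m$ and $g\ge7$. Take a cyclic triple covering $\pi:P\to B$ of a surface of genus two, with $g-4$ branch points of equal monodromy. It is defined by a cube root $\eta$ of the branch divisor, and $K=\pi^*(K_B\otimes\eta^2)$. For a ramification point $z$, the bundle $K\otimes\cO((2-2g)z)$ is the pull-back of a bundle of degree zero. Let $\eta_0$ be a $(2g-2)$-th root of the latter. Then $\cO(z)\otimes\pi^*\eta_0$ is an invariant $(2g-2)$-spin bundle, and by Lemma \ref{lem-split} both Arf invariants occur. By Lemma \ref{lem-chi3} the deck transformation has order three in $Z$. So $|M/N|$ is prime to three.

This proves $N=M$ in case b), except for $(g,m)=(4,6),(5,4),(5,8)$. In the first case $|M/N|$ divides three, and it equals three by Proposition \ref{prop-genus4}. In the other two cases $|Z|$ divides eight, and $|M/N|=4$ by Proposition \ref{prop-genus5}.

\smallskip
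c) \emph{Let $g=2$.} The case $m=1$ is in \cite{Mac}, so let $m=2$. The hyperelliptic involution lies in $N$. Modulo this involution, the modular group is that of the sphere with six marked points, with standard half twists $s_1,\dots,s_5$. An odd spin structure corresponds to one of the points. Its stabiliser is generated by the periodic elements $s_1s_2s_3s_4$ and $s_1^2s_2s_3s_4$, so $N=M$.

An even spin structure corresponds to a partition into two triples $\{a_i\},\{b_i\}$. Its stabiliser is generated by $s_1,s_2,s_3^2,s_4,s_5$ and an involution that conjugates $s_i$ to $s_{6-i}$. A rotation of order three whose orbits are the two triples conjugates $s_1$ to $s_2$. Thus $s_1,s_2,s_4,s_5$ have the same image $u$ in $M/N$, and $M/N$ is generated by $u$ and the image $v$ of $s_3^2$. These commute, because $s_1$ and $s_3$ do. The product of the five full twists of the first point with the others is trivial, which gives $u^4v^3=1$. So $M/N$ is cyclic. The function
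$$\prod_{i<j}(a_i-a_j)^6(b_i-b_j)^6\Big/\prod_{i,j}(a_i-b_j)^4$$
is invariant under M\"obius transformations and depends only on the partition. It defines a map $S^2(2,0)\to\C^*$ of winding number $\pm3$ along $u$. Hence $M/N\cong\Z$.
\end{proof}

\subsection{Surfaces with holes and punctures}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose that every non-trivial periodic element of $M$ is a hyperelliptic involution. Then $N$ acts on $H_1(\Sigma;\Z)$ by $\pm1$. So $M/N$ maps onto a subgroup of finite index in $\Sp(2g,\Z)/\{\pm1\}$ and is infinite.

Otherwise $N$ identifies the twists, by Theorem \ref{thm-normal}. The image $C$ of $A$ in $M/N$ is then central and is a quotient of $Z$. By Propositions \ref{prop-kernel} and \ref{prop-closed} we have $M/AN=W(t)/W_0(t)$. Together with Proposition \ref{prop-order}, this proves 1) and 2).

\smallskip
For 3), choose $k\equiv2-2g\bmod p$ with $2m(p-1)\le k\le(2m+1)(p-1)$. The equation $2g-2=p(2\ga-2)+k(p-1)$ then has an integer solution $\ga\ge1$. Since $p$ is odd, there are $k$ non-zero residues with sum zero, so $\Sigma$ has a map $f$ of order $p$ with these data. The set $X$ consists of at most $2m$ classes, of sizes $n^h_j$ and $n^p_j$. Place each class on free orbits and at most $p-1$ fixed points. There are $m^{2g}$ Arf functions with the prescribed values on the $c_x$. This number is prime to $p$, so $f$ preserves one of them. By Lemma \ref{lem-split} it preserves one of type $t$.

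\smallskip
Finally let $r\ge2$ and $m=2\cdot r!$. Choose $g\equiv1\bmod m$ large enough for 3). Take $r$ holes of value $-1$ and three punctures of values $0,-1,-2$. The values sum to the Euler characteristic modulo $m$, so this type exists with $\de=0$. By 2) the group $C$ is trivial, and by Proposition \ref{prop-kernel} we have $W(t)\cong\mathfrak S_r$.

Suppose that $f\in M$ has prime order $\ell$ dividing $m$. Lift it to a map $\tilde f$ of the $\Z_\ell$-covering of $UP$ defined by $\si\bmod\ell$. The map $f$ fixes each puncture $x$ and rotates it by an angle $2\pi\nu_x/\ell$ with $\nu_x\ne0$ in $\Z_\ell$. Over $c_x$, the map $\tilde f$ is the lifted rotation followed by a deck transformation. Hence $\tilde f^\ell$ is the deck transformation $\pm\nu_x\si(c_x)$. This is zero at the puncture of value $0$ and non-zero at the puncture of value $-1$, a contradiction.

Thus all periodic elements have order prime to $r!$. Therefore $W_0(t)$ is trivial and $\pi_1(S^m(t))\cong\mathfrak S_r$.
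\end{proof}

\begin{thebibliography}{RW2}

\bibitem[A]{A} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BM]{BM} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, Progr. Math. \textbf{141} (1997), 73--139.

\bibitem[CS1]{CS1} A.~Calderon and N.~Salter, \emph{Higher spin mapping class groups and strata of abelian differentials over Teichm\"uller space}, Adv. Math. \textbf{389} (2021), 107926.

\bibitem[CS2]{CS2} A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023), 4719--4790.

\bibitem[F]{F} G.~Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. \textbf{223} (2010), 433--443.

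\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ha]{Ha} J.~Harer, \emph{The rational Picard group of the moduli space of Riemann surfaces with spin structure}, Contemp. Math. \textbf{150} (1993), 107--136.

\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists}, Ann. H. Lebesgue \textbf{4} (2021), 1619--1658.

\bibitem[HJ]{HJ} S.~Humphries and D.~Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. \textbf{58} (1989), 366--386.

\bibitem[HV]{HV} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1871--1916.

\bibitem[Ja1]{Ja1} T.~J. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J. Math. \textbf{11} (2000), 637--663.

\bibitem[Ja2]{Ja2} T.~J. Jarvis, \emph{The Picard group of the moduli of higher spin curves}, New York J. Math. \textbf{7} (2001), 23--47.

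\bibitem[Jo1]{Jo1} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980), 365--373.

\bibitem[Jo2]{Jo2} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem[Jo3]{Jo3} D.~Johnson, \emph{The structure of the Torelli group II}, Topology \textbf{24} (1985), 113--126.

\bibitem[LM]{LM} J.~Lanier and D.~Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. \textbf{97} (2022), 1--59.

\bibitem[Mac]{Mac} C.~Maclachlan, \emph{Modulus space is simply-connected}, Proc. Amer. Math. Soc. \textbf{29} (1971), 85--86.

\bibitem[Mat]{Mat} M.~Matsumoto, \emph{A presentation of mapping class groups in terms of Artin groups and geometric monodromy of singularities}, Math. Ann. \textbf{316} (2000), 401--418.

\bibitem[N]{N} D.~S. Nagaraj, \emph{On the moduli of curves with theta-characteristics}, Compositio Math. \textbf{75} (1990), 287--297.

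\bibitem[NP]{NP} S.~Natanzon and A.~Pratoussevitch, \emph{Higher Arf functions and moduli space of higher spin surfaces}, J. Lie Theory \textbf{19} (2009), 107--148.

\bibitem[P]{P} D.~B. Patterson, \emph{The fundamental group of the modulus space}, Michigan Math. J. \textbf{26} (1979), 213--223.

\bibitem[RW1]{RW1} O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. \textbf{7} (2014), 155--186.

\bibitem[RW2]{RW2} O.~Randal-Williams, \emph{The Picard group of the moduli space of $r$-Spin Riemann surfaces}, Adv. Math. \textbf{231} (2012), 482--515.

\bibitem[S]{S} N.~Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. \textbf{216} (2019), 153--213.

\end{thebibliography}

\end{document}
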